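\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\bfseries ODDERON EXCHANGE AND THE DIFFERENCE BETWEEN GLUON
MULTIPLICITY DISTRIBUTIONS AND INCLUSIVE SPECTRA IN PROTON-PROTON AND
PROTON-ANTIPROTON COLLISIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\begin{center}
\begin{minipage}{135mm}
\centerline{\bf Abstract}
We derive from the classical Yang--Mills equations the difference
between gluon production in $pp$ and $p\bar p$ collisions at high
energy, to leading order in the fields of the hadrons. At fixed impact
parameter it is a convolution of two dipole odderon amplitudes with a
coefficient fixed by QCD. For unpolarized beams it cancels in the
inclusive cross section at every transverse momentum. It does not cancel
in the multiplicity distribution. For a large number of colors, the
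excess of $pp$ over $p\bar p$ in each higher factorial moment of the
central gluon multiplicity is an integral of squares, whatever the
structure of the proton. This sign is opposite to that predicted for
hadrons from three quark strings. In a valence quark model the excess is
strictly positive. If only hard gluons are counted it becomes negative,
and we obtain it in closed form.
\end{minipage}
\end{center}

\vskip 10mm

\section{Introduction}

Multiple production has been measured in both $pp$ and $p\bar p$
collisions at $\sqrt s=900$~GeV. Abramovsky and Radchenko~\cite{AR}
predicted that the two reactions differ, because three quark strings can
form only in $p\bar p$. Their ratio of $pp$ to $p\bar p$ spectra is
$1.31$ in the lowest multiplicity bin and $0.69$--$0.79$ in the three
highest. These numbers rest on fitted multiplicity distributions and on
a chosen weight of three-string events. The same mechanism was later
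used to explain an excess of 20--30\% of the UA1 transverse momentum
spectrum over the LHC spectra~\cite{AR2}. ALICE, however, found its
multiplicity distributions consistent with those of UA5~\cite{ALICE}.

Here we calculate the difference from the QCD field equations, for
gluons produced by weak color fields. The results are the following.
\begin{enumerate}
\item The difference of the spectra at fixed impact parameter is given
by Eq.~(\ref{main}), for any number of colors $N\geqslant3$ and any
color-invariant distribution of charges in the proton.
\item The inclusive cross sections coincide at this order,
Eq.~(\ref{sum1}). The compensation between multiplicity bins, which is
partial in~\cite{AR}, is complete.
\item At large $N$ every higher factorial moment of the multiplicity is
at least as large in $pp$ as in $p\bar p$, Eq.~(\ref{square}). We give
conditions for strict inequality and verify them for valence quarks.
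\item For hard gluons in the valence model the inequality is reversed.
The difference is given by Eqs.~(\ref{hard}) and~(\ref{hardF}) and
Table~1.
\end{enumerate}

Section 2 reviews earlier work and states the approximations. Section 3
derives the elementary process that distinguishes the two reactions.
Section 4 treats spectra and multiplicity distributions and discusses
the results.

\section{Classical color field description}

In Regge theory a difference between $pp$ and $p\bar p$ comes from
exchanges that are odd under charge conjugation $C$. Secondary reggeons
decrease as a power of the energy. The odderon, made of three gluons at
lowest order, need not do so~\cite{Ewerz}, and there is evidence for it
in elastic scattering~\cite{D0}. Its effect on central particle and
antiparticle yields has been studied with phenomenological
couplings~\cite{Merino}. An energy independent three-string process in
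$p\bar p$, caused by color decuplet exchange, was considered by
Kopeliovich and Zakharov~\cite{KZ}.

In the classical field approach~\cite{MV,KMW} the lowest order gluon
spectrum is even under conjugation of either hadron. The next correction
to the amplitude is known~\cite{CKW,MS,LS}. McLerran and
Skokov~\cite{MS} extracted from it the part of the spectrum that is odd
in the gluon momentum, and noted its relation to odderon exchange. Li
and Skokov~\cite{LS} obtained the terms cubic in the charge of the
projectile. They pointed out that these can be averaged with $C$-odd
correlators such as those of~\cite{JV,DMV}, and left averaging to future
work. We know of no earlier evaluation of this average for two $C$-odd
sources, or of its consequences for multiplicity distributions.

We use the basis $e_a=-it^a$ of $su(N)$, so that
$[e_a,e_b]=f^{abc}e_c$, and write $X\cdot Y=X^aY^a$. The coupling $g$ is
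absorbed into the field. Our assumptions are these.
\begin{itemize}
\item[(A)] The hadrons are thin disks moving along the light cone. They
carry pure gauge transverse fields $\alpha_i=e^{-\phi}\partial_ie^{\phi}$
and $\beta_i=e^{-\psi}\partial_ie^{\psi}$. The produced field solves the
classical Yang--Mills equations.

\item[(B)] The fields $\phi(x)$ and $\psi(x)$ are random and
independent. Each ensemble is invariant under global color rotations
and, for an unpolarized hadron, under rotations about its center. The
antiproton ensemble is the image of the proton ensemble under
$C:\phi\to-\phi^T$. Correlators decrease at large distances fast enough
for the integrals below to converge. The ensembles are otherwise
arbitrary, so they may include the leading logarithms of the
energy~\cite{GLV}.

\item[(C)] The fields are weak. A term of degree $j$ in $\phi$ and $l$
in $\psi$ is said to have order $(j,l)$. We keep the lowest order of the
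$C$-even part and the lowest order of the $C$-odd part.

\item[(D)] For multiplicity distributions only, we take the leading
order in $1/N$. Color averages of products of spectra then factorize,
the connected terms being suppressed by powers of $1/N$~\cite{GLM}.
Colorless fluctuations of the size and shape of each hadron are allowed.
\end{itemize}

Color invariance gives $\langle\phi^a\rangle=0$ and
\begin{equation}\label{corr}
\langle\phi^a\phi^b\rangle=\delta^{ab}G_2,\qquad
\langle\phi^a\phi^b\phi^c\rangle=d^{abc}G_3+f^{abc}\tilde G_3 ,
\end{equation}
where $G_2$ and $G_3$ are symmetric functions of the positions. The
pomeron and odderon amplitudes of a dipole~\cite{odd} are defined by
$N^{-1}\langle{\rm tr}\,e^{\phi(x)}e^{-\phi(y)}\rangle=1-P+iO$. With
$\zeta=\phi(x)-\phi(y)$, their lowest orders are
\begin{equation}\label{PO}
P(x,y)=\frac{\langle\zeta^a\zeta^a\rangle}{4N},\qquad
O(x,y)=\frac{d^{abc}\langle\zeta^a\zeta^b\zeta^c\rangle}{24N}.
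\end{equation}
Put $r=x-y$, $R=(x+y)/2$, $\partial_\pm=\partial_1\pm i\partial_2$ and
$D=\partial_+^x\partial_-^y$. The proton will enter only through
\begin{equation}\label{Phi}
\Phi_+(r,R)=DP,\qquad \Phi_-(r,R)=DO .
\end{equation}
A prime will mark the same quantities for a proton in the second beam.

\section{Elementary $C$-odd subprocess in $pp$ and $p\bar p$
interactions}

The initial conditions at proper time $\tau=0$ are~\cite{KMW}
$A_i=\alpha_i+\beta_i$ and $\partial_\tau A_i=0$, with a longitudinal
electric field $E=[\alpha_i,\beta_i]$, whose overall sign is immaterial.
The longitudinal magnetic field is $B=\epsilon_{ij}[\alpha_i,\beta_j]$.
Thus
\begin{equation}\label{Omega}
\Omega\equiv E+iB=[\alpha_1-i\alpha_2,\;\beta_1+i\beta_2].
\end{equation}
Gluons are counted after a transformation to the gauge
$\partial_iA_i=0$. In this gauge the linearized equations have two modes,
$E(k)J_1(k\tau)/k$ and $B(k)J_0(k\tau)/k$. When nonlinear terms at
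$\tau>0$ can be dropped, the number of gluons per unit rapidity and per
$\dd^2k$ is~\cite{KMW,BLM}
\begin{equation}\label{nu}
\nu=\frac{|E(k)|^2+|B(k)|^2}{4\pi^3g^2k^2}
=\int\frac{\dd^2x\,\dd^2y}{16\pi^4\alpha_sk^2}\,\cos(k\cdot r)\,
{\rm Re}\,\overline{\Omega(x)}\cdot\Omega(y).
\end{equation}
We shall see that those terms vanish at the order we need.

Write the averaged spectra at impact parameter $b$ as
\begin{equation}
\nu_{pp}=\nu_++\nu_-,\qquad \nu_{p\bar p}=\nu_+-\nu_- .
\end{equation}
The map $C$ is an automorphism of $su(N)$, so the exact spectrum is
unchanged when $C$ acts on both fields. Split each ensemble into its
$C$-even and $C$-odd parts. The mixed averages vanish, and $\nu_-$ is
the average over the two odd parts. In~(\ref{corr}) only $d^{abc}$ is
odd. Hence $\nu_-$ begins at order $(3,3)$, where it is obtained by
contracting the spectrum with $d^{abc}G_3$ on each side.

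Both $d^{abc}$ and $G_3$ are totally symmetric. A linear functional on
symmetric tensors is determined by its values on cubes. Applying this
separately to colors and to positions, we see that it is enough to find
the $(3,3)$ term for
\begin{equation}\label{simple}
\phi=Xf(x),\qquad\psi=Yh(x),
\end{equation}
with constant $X,Y\in su(N)$ and arbitrary real functions $f,h$. The
average then follows from the substitution
\begin{equation}\label{subst}
X^aX^bX^c\to d^{abc},\qquad f(x_1)f(x_2)f(x_3)\to G_3(x_1,x_2,x_3),
\end{equation}
and the same for $Y,h$. The $(2,2)$ term is treated in the same way with
$\delta^{ab}G_2$.

For the fields~(\ref{simple}) we have exactly $\alpha_i=X\partial_if$
and $\beta_i=Y\partial_ih$. Before the gauge transformation, therefore,
\begin{equation}
\Omega=\omega Z,\qquad Z=[X,Y],\qquad\omega=\partial_-f\,\partial_+h .
\end{equation}
The transformation $U=e^\lambda$ acts as
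$A_i\to UA_iU^{-1}-\partial_iU\,U^{-1}$ and $\Omega\to U\Omega U^{-1}$.
If $h=0$, the choice $\lambda=Xf$ removes the field completely, and
similarly if $f=0$. So $\lambda=Xf+Yh+\tilde\lambda$, where both
$\tilde\lambda$ and the transformed field start at order $(1,1)$. The
spectrum is quadratic in the late-time field. Its $(3,3)$ term thus
requires the field only at orders $(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$.

Every term of the perturbative solution is a nested commutator of $X$
and $Y$, and the only one of order $(1,1)$ is $Z$. The commutator
$[\tilde\lambda,\Omega]$ and all nonlinear terms in the transformed field
start at order $(2,2)$. There they are proportional to $[Z,Z]=0$. Final
state interactions therefore drop out, and we may use~(\ref{nu}) with
\begin{equation}\label{Oc}
\Omega=\omega\,\bigl\{Z+f[X,Z]+h[Y,Z]+fh\,[X,[Y,Z]]\bigr\}.
\end{equation}
Here we used $[X,[Y,Z]]=[Y,[X,Z]]$, which follows from the Jacobi
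identity.

Let $I=[X,Z]\cdot[Y,Z]=-Z\cdot[X,[Y,Z]]$. The $(2,2)$ and $(3,3)$ terms
of $\overline{\Omega(x)}\cdot\Omega(y)$ are
\begin{equation}\label{OO}
\overline{\omega(x)}\,\omega(y)\,
\bigl\{Z\cdot Z-I\,f_{xy}h_{xy}\bigr\},\qquad f_{xy}=f(x)-f(y).
\end{equation}
Since $Df_{xy}^{\,j}=-j(j-1)f_{xy}^{\,j-2}\,\partial_+f(x)\,\partial_-f(y)$,
this equals
\begin{equation}\label{OO2}
\frac{Z\cdot Z}{4}\,Df_{xy}^2\;\overline{Dh_{xy}^2}
-\frac{I}{36}\,Df_{xy}^3\;\overline{Dh_{xy}^3}.
\end{equation}

It remains to average. We have $Z\cdot Z\to N(N^2-1)$. For
$I=-[X,[X,Y]]\cdot[Y,[Y,X]]$ we use the standard identities
$$
d^{abc}[e_a,[e_b,e_m]]=-\frac N2\,d^{cmn}e_n,\qquad
d^{abc}d^{abc}=\frac{(N^2-1)(N^2-4)}{N},
$$
applying the first one to each factor. This gives
\begin{equation}
I\to-\frac{N^2}{4}\,d^{abc}d^{abc}=-\frac{N(N^2-1)(N^2-4)}{4}.
\end{equation}
By~(\ref{PO}),
$$
f_{xy}^2\to\frac{4N}{N^2-1}\,P,\qquad
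f_{xy}^3\to\frac{24N^2}{(N^2-1)(N^2-4)}\,O .
$$
Inserting~(\ref{OO2}) in~(\ref{nu}), we obtain our main formula,
\begin{equation}\label{main}
\boxed{\;\nu_\pm(k,b)=\frac{c_\pm}{k^2}\int\dd^2r\,\dd^2R\,
\cos(k\cdot r)\,{\rm Re}\Bigl[\Phi_\pm(r,R)\,
\overline{\Phi'_\pm(r,R-b)}\Bigr]\;}
\end{equation}
with the positive constants
\begin{equation}\label{cpm}
c_+=\frac{N^3}{4\pi^4\alpha_s(N^2-1)},\qquad
c_-=\frac{N^2}{N^2-4}\,c_+ .
\end{equation}
The formula for $\nu_+$, integrated over $b$, is the known
$k_T$-factorized cross section~\cite{KT}, including its normalization.
The formula for $\nu_-$ describes gluon emission between two odderons.

The sign and size of the new term can be checked independently. Take
point charges $X$ and $Y$ a distance $b$ apart, with an infrared cutoff
$L\gg b$, and let $\chi=(2\pi)^{-1}\ln(L/b)$. The leading logarithms come
from $b\ll|x|\ll L$. There $f=h=(2\pi)^{-1}\ln(L/|x|)$, and
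$\omega\,\dd^2x$ reduces to $\dd f$ on $0<f<\chi$. Integrating~(\ref{OO})
over $x$ and $y$ gives $\chi^2Z\cdot Z-\chi^4I/6$ for the squared color
flux between the disks. This flux must equal the exchanged charge. In
eikonal scattering the charges precess about their sum, so the exchanged
charge is $(e^{\pm\chi\,{\rm ad}(X+Y)}-1)X$. Its square is
$\chi^2Z\cdot Z-\chi^4|[X+Y,Z]|^2/12+\dots$, and the $(3,3)$ term is
again $-\chi^4I/6$.

\section{Inclusive spectra and multiplicity distributions in $pp$ and
$p\bar p$ interactions}

\paragraph{Inclusive cross section.}
After integration over $b$, the expression for $\nu_-$ contains the
factor $\int\dd^2R\,\Phi_-$. The operator $D$ equals $-\nabla_r^2$ up to
total derivatives in $R$. This factor is therefore $-\nabla_r^2\,o(r)$,
where $o(r)=\int\dd^2R\,O$. The function $o$ is odd because
$O(y,x)=-O(x,y)$, and even by rotational invariance. Hence $o=0$, a known
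property of the unpolarized odderon~\cite{KS}. For every $k$ and every
$N\geqslant3$ we conclude that
\begin{equation}\label{sum1}
\frac{\dd\sigma^{incl}_{pp}}{\dd\eta\,\dd^2k}
-\frac{\dd\sigma^{incl}_{p\bar p}}{\dd\eta\,\dd^2k}
=2\int\dd^2b\;\nu_-(k,b)=0
\end{equation}
at order $(3,3)$, where $\eta$ is the gluon rapidity.

There is a second sum rule. The function $\Phi_-$ vanishes at $r=0$,
since $Df_{xy}^3$ contains the factor $f_{xy}$. So for every $b$
\begin{equation}\label{sum2}
\int\dd^2k\;k^2\,\nu_-(k,b)=0 .
\end{equation}
An excess of soft gluons must be accompanied by a deficit at other
momenta.

\paragraph{Topological cross sections.}
Consider a window $\Delta\eta\ll1/\alpha_s$ around $\eta=0$, where two
colliding protons have the same ensemble. Let a gluon be counted with
probability $w(k)$, and define
\begin{equation}\label{K}
M_\pm(b)=\Delta\eta\int\dd^2k\,w\,\nu_\pm,\qquad
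K(r)=\int\frac{\dd^2k}{k^2}\,w(k)\cos(k\cdot r).
\end{equation}
To count all gluons above an infrared scale $\mu$ we take
$w=k^2/(k^2+\mu^2)$. Then $K=2\pi K_0(\mu r)>0$. Only the positivity and
integrability of $K$ will be used. Denote the real and imaginary parts
of $\Phi_\pm$ by $\Phi_\pm^s$, $s=1,2$. Equation~(\ref{main}) becomes
\begin{equation}\label{M}
M_\pm(b)=c_\pm\Delta\eta\sum_s\int\dd^2r\,K(r)\int\dd^2R\;
\Phi^s_\pm(r,R)\,\Phi'^{\,s}_\pm(r,R-b).
\end{equation}
For $\Phi'=\Phi$ this is the scalar product of a function with its
translate. The Cauchy--Schwarz inequality gives
$|M_\pm(b)|\leqslant M_\pm(0)$, and $M_-(0)>0$ unless $\Phi_-\equiv0$.
For any $N\geqslant3$, a head-on $pp$ collision then produces more gluons
on average than a head-on $p\bar p$ collision.

We now use (D). Let $\gamma$ and $\gamma'$ label the colorless shapes of
the hadrons. They are independent and have the same distribution.
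Equation~(\ref{M}) holds at fixed shapes, since its derivation did not
use rotational invariance. A classical field is a coherent state. At
fixed $b,\gamma,\gamma'$ the multiplicity therefore has the Poisson
distribution $\pi_n(M)=e^{-M}M^n/n!$ with $M=M_+\pm M_-$, and for
$n\geqslant1$
\begin{equation}
\sigma_n=\int\dd^2b\,\langle\pi_n(M)\rangle,\qquad
\frac{\dd\sigma_n^{incl}}{\dd\eta\,\dd^2k}
=w\int\dd^2b\,\langle\nu\,\pi_{n-1}(M)\rangle .
\end{equation}
Brackets now denote the average over shapes. Let $\delta$ denote the
$pp$ value minus the $p\bar p$ value. To first order in the odd part,
with all $\pi_n$ taken at $M_+$ and $\pi_{-1}=0$,
\begin{align}
\delta\sigma_n&=2\int\dd^2b\,
\bigl\langle M_-(\pi_{n-1}-\pi_n)\bigr\rangle,\label{dsn}\\
\delta\frac{\dd\sigma_n^{incl}}{\dd\eta\,\dd^2k}&=2w\int\dd^2b\,
\bigl\langle\nu_-\pi_{n-1}+\nu_+M_-(\pi_{n-2}-\pi_{n-1})\bigr\rangle .
\label{semi}
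\end{align}
Equation~(\ref{semi}) is the counterpart of the bin-by-bin rescaling
used in~\cite{AR}. It does not require the two spectra to be
proportional within a bin. Its sum over $n$ vanishes by~(\ref{sum1}).

\paragraph{Sign of the difference.}
The factorial moments
$F_m=\sum_nn(n-1)\cdots(n-m+1)\,\sigma_n$ equal
$\int\dd^2b\,\langle M^m\rangle$. Thus $\delta F_1=0$ and in general
\begin{equation}\label{dF}
\delta F_m=2m\int\dd^2b\,\langle M_-M_+^{m-1}\rangle .
\end{equation}
Insert~(\ref{M}) for each of the $m$ factors, with variables
$s_j,r_j,R_j$, where $j=1$ refers to $M_-$. Put $R_1=R$ and $R_j=R+z_j$
for $j\geqslant2$, and replace $b$ by $R'=R-b$. The integral over $R$
then involves only the first hadron, and the integral over $R'$ only the
second. After the independent averages over shapes, both are equal to
the real function
$$
W=\Bigl\langle\int\dd^2R\;\Phi_-^{s_1}(r_1,R)
\prod_{j=2}^m\Phi_+^{s_j}(r_j,R+z_j)\Bigr\rangle .
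$$
It follows that
\begin{equation}\label{square}
\delta F_m=2m\,c_-c_+^{m-1}(\Delta\eta)^m\sum_{s_1,\dots,s_m}
\int\prod_{j=1}^m\dd^2r_j\,K(r_j)\prod_{j=2}^m\dd^2z_j\;W^2
\;\geqslant\;0 .
\end{equation}
No model of the proton has been used. If the two distributions are
normalized to a common cross section, as in~\cite{AR}, they have the
same mean and the variance is at least as large in $pp$.

Without shape fluctuations one can say more. By~(\ref{M}), the Fourier
transforms in $b$ are
$$
\hat M_\pm(Q)=c_\pm\Delta\eta\sum_s\int\dd^2r\,K(r)\,
|\hat\Phi^s_\pm(r,Q)|^2\geqslant0 .
$$
The integral in~(\ref{dF}) is the convolution of $\hat M_-$ with $m-1$
copies of $\hat M_+$, taken at zero momentum. Hence
\begin{equation}\label{strict}
\delta F_m>0\ \text{ for all }m\geqslant2,\quad\text{if }
\Phi_-\not\equiv0\text{ and }\hat M_+>0\text{ almost everywhere.}
\end{equation}
Moreover, $M_+$ is continuous, vanishes at infinity and has its only
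absolute maximum at $b=0$. As $n$ grows, the weight $\pi_n(M_+(b))$
concentrates at this point. Since $\pi_{n-1}=n\pi_n/M_+$, the first
order difference~(\ref{dsn}) obeys
\begin{equation}
\lim_{n\to\infty}\frac{\delta\sigma_n}{n\,\sigma_n}
=\frac{2M_-(0)}{M_+(0)} .
\end{equation}
The relative excess of $pp$ in the tail thus grows linearly with $n$, as
long as it remains small.

\paragraph{Valence quark model.}
Let the proton consist of $N$ quarks in a color singlet. Their positions
$z_j$ are independent, with a smooth, radial density $T(z)$ that
decreases at least exponentially. At lowest order
$\phi^a(x)=\pm2\alpha_s\sum_jt_j^a\ln|x-z_j|$, with the same sign for
both protons, and classical moments are symmetrized products of the
charges. Such correlators were studied in~\cite{DMV}.

Let $\kappa_2$ and $\kappa_3$ be the second and third central moments of
$\ell(z)=\ln(|x-z|/|y-z|)$ with respect to $T$. Because
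$\sum_jt_j^a=0$ on a singlet, we may subtract from $\ell$ its mean
in~(\ref{PO}). By independence only one-quark terms then survive, so
\begin{equation}\label{val}
P=\alpha_s^2C_F\kappa_2,\qquad O=\pm\tfrac13\alpha_s^3C_3\kappa_3,
\end{equation}
where $C_F=(N^2-1)/2N$ and $C_3=d^{abc}t^at^bt^c=C_F(N^2-4)/2N$. In
particular, $\nu_-/\nu_+$ is of order $\alpha_s^2$ and does not depend on
the energy in this approximation.

We need the terms that are not smooth at $r=0$. Let $p=q+Q/2$ and
$p'=-q+Q/2$ be the momenta conjugate to $x$ and $y$. For $p\neq0$ the
Fourier transforms of $\ln|x|$ and $\ln^2|x|$ are $-2\pi/p^2$ and
$2\pi(\ln p^2+{\rm const})/p^2$. At large $q$ the moments of $\ell$
therefore have the transforms
\begin{align*}
\langle\ell^2\rangle_T&\to-\frac{8\pi^2\hat T(Q)}{p^2p'^2}
\simeq-\frac{8\pi^2\hat T(Q)}{q^4},\\
\langle\ell^3\rangle_T&\to\frac{12\pi^2\hat T(Q)}{p^2p'^2}
\ln\frac{p^2}{p'^2}\simeq24\pi^2\hat T(Q)\,\frac{q\cdot Q}{q^6}.
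\end{align*}
Up to polynomials, $q^{-4}$ and $q^{-6}$ correspond to $r^2\ln r/8\pi$
and $-r^4\ln r/128\pi$. The leading singular terms of
$\langle\ell^2\rangle_T$ and $\langle\ell^3\rangle_T$ are then
$-\pi Tr^2\ln r$ and $\frac{3\pi}4r^2(r\cdot\nabla T)\ln r$. The mean is
smooth: $\langle\ell\rangle_T=r\cdot\nabla u+O(r^3)$, where
$u(R)=\int\dd^2z\,T(z)\ln|R-z|$. Using
$\kappa_3=\langle\ell^3\rangle_T-3\langle\ell^2\rangle_T\langle\ell\rangle_T
+2\langle\ell\rangle_T^3$, we find the leading singular term
\begin{equation}\label{v}
\kappa_3\simeq\frac{3\pi}4\,r^2(r\cdot v)\ln r,\qquad
v(R)=\nabla T+4T\nabla u .
\end{equation}
Up to smooth and less singular terms, this gives
\begin{equation}\label{short}
\Phi_+\simeq4\pi\alpha_s^2C_F\,T\ln r,\qquad
\Phi_-\simeq\mp2\pi\alpha_s^3C_3\,(r\cdot v)\ln r .
\end{equation}

If $v$ vanished identically, $Te^{4u}$ would be constant and $T$ would
fall only as $R^{-4}$, contrary to assumption.\footnote{This case checks
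the coefficient 4 in~(\ref{v}). The density $T=1/\pi(1+R^2)^2$ is uniform
on the Riemann sphere. A rotation of the sphere exchanges $x$ and $y$ and
sends $\ell$ to $-\ell+{\rm const}$, so $\kappa_3\equiv0$. For this
density $\nabla u=R/(1+R^2)$, and indeed $v\equiv0$.} Hence
$\Phi_-\not\equiv0$. Also $\hat T$ is analytic, and so nonzero almost
everywhere. By~(\ref{short}) the same is true of $\hat M_+$. At large $N$
the quark density does not fluctuate. The conditions of~(\ref{strict})
are met, and the two multiplicity distributions differ for every such
$T$.

\paragraph{Hard gluons.}
At large $k$ the integral~(\ref{main}) is determined
by~(\ref{short}). The transform of $\ln^2r$ is $4\pi k^{-2}\ln k$ to
logarithmic accuracy. Multiplying by $r_ir_j$ and averaging over the
direction of $k$ supplies a factor $-2\delta_{ij}/k^2$. Products with the
smooth parts contain a polynomial times a single $\ln r$, whose
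transform has no $\ln k$. With the notation
$(v\star v)(b)=\int\dd^2R\,v(R)\cdot v(R-b)$, the azimuthally averaged
spectra satisfy
\begin{equation}\label{hard}
\frac{\nu_{pp}-\nu_{p\bar p}}{\nu_+}
=-\frac{(N^2-4)\,\alpha_s^2}{4k^2}
\left[\frac{(v\star v)(b)}{(T\star T)(b)}
+O\Bigl(\frac1{\ln k}\Bigr)\right].
\end{equation}
This does not use (D). At $b=0$ it is negative, as the sum
rule~(\ref{sum2}) leads one to expect. Head-on $p\bar p$ collisions
produce fewer gluons in total, but more hard ones.

Now count only gluons with $k>k_0$. The kernel $K$ is then not positive,
and the inequality in~(\ref{square}) does not apply. Since
$\nu_+\propto k^{-4}\ln k$, integration over $k$ replaces $1/k^2$
in~(\ref{hard}) by $1/2k_0^2$. To logarithmic accuracy (\ref{dF}) gives
\begin{equation}\label{hardF}
\frac{\delta F_m}{F_m}\simeq-\frac{(N^2-4)\,\alpha_s^2}{8k_0^2}\,m\rho_m,
\qquad
\rho_m=\frac{\int\dd^2b\,(T\star T)^{m-1}(v\star v)}
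{\int\dd^2b\,(T\star T)^m}.
\end{equation}
The Fourier argument used for~(\ref{strict}) shows that $\rho_m>0$ for
$m\geqslant2$.

For $T=e^{-R^2/2R_0^2}/2\pi R_0^2$ we have
$\nabla u=R\,(1-e^{-R^2/2R_0^2})/R^2$. With $t=R_0^2Q^2/2$,
$$
\hat T=e^{-t},\qquad
\hat v=iQ\Bigl[e^{-t}-\frac2t\bigl(e^{-t/2}-e^{-t}\bigr)\Bigr].
$$
The transform of $(T\star T)^{m-1}$ is proportional to $e^{-\xi t}$,
where $\xi=2/(m-1)$. Thus
$\rho_m=(\xi+2)\int_0^\infty\dd t\,e^{-\xi t}|\hat v|^2$, that is,
\begin{equation}\label{rho}
R_0^2\rho_m=\frac2{\xi+2}-\frac8{2\xi+3}
+8(\xi+2)\ln\frac{(\xi+3/2)^2}{(\xi+1)(\xi+2)} .
\end{equation}
Values are listed in Table~1. The limit $\rho_\infty$ equals the ratio
in~(\ref{hard}) at $b=0$. For $N=3$ the relative excess of hard gluons in
head-on $p\bar p$ collisions is therefore $0.27\,\alpha_s^2/(kR_0)^2$.
For $\alpha_s=0.3$, $R_0=2$~GeV$^{-1}$ and $k=2$~GeV this is $0.15\%$.
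The logarithm is not large at such $k$, so this number is only
indicative.

\begin{table}[!h]
\caption{Coefficients~(\ref{rho}) for a Gaussian proton; $\rho_1=0$
by~(\ref{sum1})}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$m$&1&2&3&4&5&$\infty$\\\hline
$R_0^2\rho_m$&0&0.017&0.046&0.071&0.091&0.218\\\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Discussion.}
These results concern gluons in the central region. They do not include
hadronization, secondary reggeons or higher orders in the fields, and we
do not claim that~(\ref{sum1}) survives at higher orders. In the
statements on multiplicity distributions the limit of large $N$ is taken
first, and the corrections at $N=3$ have not been calculated. Soft
hadron production at 900~GeV is not a weak field process, so a
nonperturbative string effect such as that of~\cite{AR} is not excluded.

Within these limits, QCD confirms the suggestion of~\cite{AR} that the
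two reactions have different multiplicity distributions at high energy,
and that the difference is best sought at fixed multiplicity. The
leading $C$-odd exchange cannot account for an excess of the inclusive
$p\bar p$ cross section. It makes the distribution of all gluons wider
in $pp$ and, in the valence model, the distribution of hard gluons wider
in $p\bar p$.

\begin{thebibliography}{99}
\bibitem{AR} V.A. Abramovsky, N.V. Radchenko, arXiv:0912.1041; see also
arXiv:0911.4847.
\bibitem{AR2} V.A. Abramovsky, N.V. Radchenko, arXiv:1010.5258;
V.A. Abramovsky, N.V. Abramovskaya, PoS (Baldin ISHEPP XXI) 070.
\bibitem{ALICE} ALICE Collaboration, arXiv:1004.3034.
\bibitem{Ewerz} C. Ewerz, arXiv:hep-ph/0306137.
\bibitem{D0} D0 and TOTEM Collaborations, Phys. Rev. Lett. 127 (2021)
062003.
\bibitem{Merino} C. Merino, C. Pajares, M.M. Ryzhinskiy,
Yu.M. Shabelski, arXiv:1007.3206.
\bibitem{KZ} B.Z. Kopeliovich, B.G. Zakharov, Phys. Lett. B 211 (1988)
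221.
\bibitem{MV} L. McLerran, R. Venugopalan, Phys. Rev. D 49 (1994) 2233.
\bibitem{KMW} A. Kovner, L. McLerran, H. Weigert, Phys. Rev. D 52 (1995)
3809 and 6231.
\bibitem{CKW} G.A. Chirilli, Yu.V. Kovchegov, D.E. Wertepny, JHEP 03
(2015) 015.
\bibitem{MS} L. McLerran, V. Skokov, arXiv:1611.09870; see also
Yu.V. Kovchegov, V.V. Skokov, arXiv:1802.08166.
\bibitem{LS} M. Li, V.V. Skokov, arXiv:2102.01594 and arXiv:2104.01879.
\bibitem{JV} S. Jeon, R. Venugopalan, Phys. Rev. D 71 (2005) 125003.
\bibitem{DMV} A. Dumitru, G.A. Miller, R. Venugopalan, arXiv:1808.02501.
\bibitem{GLV} F. Gelis, T. Lappi, R. Venugopalan, Phys. Rev. D 78 (2008)
054019 and 054020.
\bibitem{GLM} F. Gelis, T. Lappi, L. McLerran, Nucl. Phys. A 828 (2009)
149.
\bibitem{odd} Yu.V. Kovchegov, L. Szymanowski, S. Wallon, Phys. Lett. B
586 (2004) 267; Y. Hatta, E. Iancu, K. Itakura, L. McLerran,
arXiv:hep-ph/0501171.
\bibitem{BLM} J.-P. Blaizot, T. Lappi, Y. Mehtar-Tani, arXiv:1005.0955.
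\bibitem{KT} Yu.V. Kovchegov, K. Tuchin, Phys. Rev. D 65 (2002) 074026.
\bibitem{KS} Yu.V. Kovchegov, M.D. Sievert, Phys. Rev. D 86 (2012)
034028.
\end{thebibliography}

\end{document}
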